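\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\title{A stable range theorem for the consequences of the identity $x^n=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the representations of the symmetric groups formed by the multilinear consequences of degree $n+K$ of the identity $x^n=0$. We prove Romano's conjecture that, for fixed $K$, their multiplicities never decrease as $n$ grows. We also show that they stabilize exactly at $n=3K$, and we give closed formulas for the stable characters and dimensions.
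\end{abstract}
\maketitle

\section{Introduction}
Let $\bF$ be a field of characteristic zero, and let $V_N$ be the space of multilinear polynomials in noncommuting variables $x_1,\dots,x_N$ over $\bF$. Let $(x^n)^T$ denote the $T$-ideal of the free non-unital associative algebra generated by $x^n$. The space
\[
W_{n,N}:=V_N\cap (x^n)^T
\]
consists of the multilinear identities of degree $N$ that hold in every nil algebra of index $n$. The symmetric group $S_N$ acts on it by permuting the variables.

These representations have been studied at the two ends of the range of $N$. When $N$ is large, the Dubnov--Ivanov--Nagata--Higman theorem says that $W_{n,N}=V_N$; see \cite{DF}. The least such degree $c(n)$ satisfies
\begin{equation}\label{eq:KR}
n(n+1)/2\le c(n)\le n^2
\end{equation}
by theorems of Kuzmin \cite{Kuzmin} and Razmyslov \cite{Razmyslov}. The upper bound was recently lowered to $n^2-2$ for $n\ge3$ in \cite{Goel}, and Kuzmin conjectured that the lower bound is the true value.

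When $N=n+K$ with $K$ small, one asks for the decomposition of $W_{n,n+K}$ into irreducibles. Benanti and Drensky \cite{BD} found it for $K\le 2$. Romano \cite{Romano} proved that for every $K$ the decomposition is eventually independent of $n$, up to the lengths of the first rows of the partitions. He conjectured that the multiplicities are monotone in $n$ from the very start. In this article we prove this conjecture, and we determine, for every $K$, both the stable decomposition and the point at which it is reached. We obtain no new bound on $c(n)$.

\subsection{Multiplicities}
For a partition $\nu$ and an integer $N$, write
\[
\nu[N]:=(N-|\nu|,\nu_1,\nu_2,\dots).
\]
This is a partition exactly when $N\ge|\nu|+\nu_1$. Let $m^\nu_{n,K}$ be the multiplicity of the Specht module $[\nu[n+K]]$ in $W_{n,n+K}$, and set $m^\nu_{n,K}=0$ if $\nu[n+K]$ is not a partition.

We write $s_\nu$ and $p_r$ for the Schur functions and the power sums. The plethystic exponential is $\Exp(f)=\exp\bigl(\sum_{r\ge1}p_r[f]/r\bigr)$, where $p_r[t]=t^r$. Define integers $g^\nu_K$ by
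\begin{equation}\label{eq:g}
\sum_{K\ge0}\sum_{\nu}g^\nu_K\,s_\nu\,t^K
=\frac{1-t}{(1-t-tp_1)^2}\,\Exp\left(\frac{tp_1^2}{1-t-tp_1}\right).
\end{equation}
We will see that they are nonnegative, and that $g_K^\nu=0$ for $|\nu|>2K$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $K\ge0$, and let $\nu$ be a partition.
\begin{itemize}[leftmargin=2em]
\item[(i)] We have $m^\nu_{n,K}\le m^\nu_{n+1,K}$.
\item[(ii)] We have $m^\nu_{n,K}\le g^\nu_K$, with equality whenever $n\ge K+|\nu|$.
\end{itemize}
\end{theorem}

\begin{rem}
Part (i) is the conjecture stated in \cite[Section~1]{Romano}. The inequality $m^\nu_{n,K}\le m^\nu_{n',K}$ is proved there under the assumptions that $n$ is large in terms of $K$ and that $n'$ is large enough.
\end{rem}

Part (ii) identifies the stable range.

\begin{cor}\label{cor:range}
For all $n\ge 3K$,
\[
W_{n,n+K}\cong\bigoplus_{|\nu|\le 2K}[\nu[n+K]]^{\oplus g^\nu_K}.
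\]
For every $n<3K$, there is a partition $\nu$ with $m^\nu_{n,K}<g^\nu_K$.
\end{cor}

\subsection{Characters and dimensions}
Romano also raised the question of how $\dim W_{n,n+K}$ grows for fixed $K$, and gave upper and lower estimates \cite[Section~5]{Romano}. In the stable range there is an exact answer.

\begin{theorem}\label{thm:dim}
Let $n\ge 3K$ and $N=n+K$.
\begin{itemize}[leftmargin=2em]
\item[(i)] The Frobenius characteristic of $W_{n,N}$ is the degree $N$ part of the coefficient of $t^K$ in
\[
\frac{1}{(1-tp_1)^2}\,\Exp\left(\frac{(1-t)^2p_1}{1-tp_1}\right).
\]
\item[(ii)] We have
\[
\dim W_{n,N}=\sum_{k=n}^{N}(-1)^{k-n}\binom{2k}{k-n}\binom{N+1}{k+1}\frac{N!}{k!}.
\]
For fixed $K$, this is a polynomial in $n$ with leading term $n^{2K}/K!$.
\end{itemize}
\end{theorem}

\subsection{Relation to orbit harmonics}
Let $\cZ$ be a set of $N\times N$ permutation matrices that is closed under conjugation. Its orbit harmonics ring is
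\[
R(\cZ)=\bF[z_{ij}]/\gr\mathbf{I}(\cZ),
\]
where $\gr \mathbf{I}(\cZ)$ is the ideal of top-degree forms of the polynomials vanishing on $\cZ$. It is a graded $S_N$-module. This module was determined for all permutations by Rhoades \cite{Rhoades}, and it has been studied for involutions in \cite{LMRZ} and for derangements in \cite{LLR}. The case of a general conjugacy class is raised in \cite[Section~6]{LMRZ}.

Let $\cZ_N$ be the class of $N$-cycles, that is, the vertex set of the asymmetric traveling salesman polytope. The cyclic version of our argument computes the low-degree part of its ring.

\begin{theorem}\label{thm:cycles}
Let $N\ge 4d$. The multiplicity of $[\nu[N]]$ in $R(\cZ_N)_d$ is the coefficient of $s_\nu t^d$ in
\[
\Exp\left(\frac{tp_1^2}{1-t-tp_1}\right).
\]
\end{theorem}

The top degree of the same ring is governed by the numbers $c(n)$; see Remark~\ref{rem:top}.

\subsection{Proof strategy}
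As in \cite{BD,Romano}, we pass from the symmetric group to the general linear group. We then single out one variable $x$. Removing the first row of a partition amounts to taking coinvariants for the derivations that replace $x$ by another variable. Differentiation with respect to $x$ commutes with these derivations, and it maps the $T$-ideal of $x^{n+1}$ \emph{onto} that of $x^n$. Since coinvariants are right exact, monotonicity follows.

For the stable values, we reduce every consequence of $x^n$ to a normal form, which gives the upper bound in Theorem~\ref{thm:main}(ii). For the lower bound, we record the powers of $x$ between the other letters by commuting variables. This is a standard device, familiar for instance from Formanek's central polynomials \cite{DF}. A linear relation between normal forms then becomes a syzygy between complete symmetric polynomials of consecutive degrees. These form a regular sequence, and the inequality $n\ge K+|\nu|$ puts the syzygy below the degrees of the relations in the Koszul complex.

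\medskip
\noindent\textbf{Assumptions on characteristic.} We use characteristic zero for linearization, for Schur--Weyl duality, and to divide by positive integers in Propositions~\ref{prop:onto}, \ref{prop:span} and \ref{prop:upper}. The field need not be algebraically closed.

\section{Combinatorial preliminaries}
\subsection{Notations}
Let $U$ be a vector space with basis $u_1,u_2,\dots$, whose dimension is finite but larger than all the degrees under discussion. Set
\[
V=\bF x\oplus U,\qquad A=\bigoplus_{N\ge0}V^{\otimes N},\qquad A_+=\bigoplus_{N\ge1}V^{\otimes N}.
\]
A \emph{word} is a monomial in $x,u_1,u_2,\dots$. We write $|w|$ for the length of a word $w$. Its \emph{$U$-degree} is the number of its letters that are different from $x$.

For $w_1,\dots,w_k\in A$, put
\[
P_k(w_1,\dots,w_k)=\sum_{\sigma\in S_k}w_{\sigma(1)}\cdots w_{\sigma(k)}.
\]
In a list of arguments, $x^{[l]}$ stands for $x$ repeated $l$ times. Let $I_k\subset A$ be the ideal generated by the $k$-th powers of the elements of $A_+$, and let $I_k^N$ be its part of degree $N$. Thus $I_{k+1}\subset I_k$, and $I_k^N=0$ for $k>N$. By linearization, $I_k$ is spanned by the elements
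\begin{equation}\label{eq:generators}
a\,P_k(x^{[l]},w_1,\dots,w_s)\,b,\qquad l+s=k,
\end{equation}
where $a,b$ are words, possibly empty, and $w_1,\dots,w_s$ are nonempty words different from $x$.

Grouping the terms of $P_{k+1}$ by the factor next to $w_0$, or by the first or the last factor, gives four identities:
\begin{align}
P_{k+1}(w_0,\dots,w_k)&=w_0P_k(w_1,\dots,w_k)+\sum_{i=1}^kP_k(w_1,\dots,w_iw_0,\dots,w_k)\label{eq:R1}\\
&=P_k(w_1,\dots,w_k)w_0+\sum_{i=1}^kP_k(w_1,\dots,w_0w_i,\dots,w_k)\label{eq:R2}\\
&=\sum_{i=0}^kw_i\,P_k(w_0,\dots,\widehat{w_i},\dots,w_k)\label{eq:R3}\\
&=\sum_{i=0}^kP_k(w_0,\dots,\widehat{w_i},\dots,w_k)\,w_i.\label{eq:R4}
\end{align}

\subsection{Schur functors}
We write $\bS^\lambda$ for the Schur functor of a partition $\lambda$. By Schur--Weyl duality, the multiplicity of $\bS^\lambda V$ in a polynomial $\GL(V)$-module of degree $N$ equals the multiplicity of $[\lambda]$ in its multilinear weight space. In particular, such a module is zero if that weight space is zero. The multilinear weight space of $I_n^N$ is $W_{n,N}$, so
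\begin{equation}\label{eq:SW}
I_n^{n+K}\cong\bigoplus_\nu\bigl(\bS^{\nu[n+K]}V\bigr)^{\oplus m^\nu_{n,K}}.
\end{equation}

For $u\in U$, let $D_u\in\mathfrak{gl}(V)$ be given by $D_ux=u$ and $D_uU=0$. It acts on $A$ as a derivation. The $D_u$ form an abelian Lie algebra $\fu\cong U$, the nilradical of the parabolic subalgebra preserving $U$. For a polynomial $\GL(V)$-module $Y$, the space of coinvariants
\[
Y_{\fu}:=Y/\fu Y
\]
is a $\GL(U)$-module. Both $Y$ and $Y_\fu$ are graded by $U$-degree, and we denote their parts of $U$-degree $j$ by $Y(j)$ and $Y_\fu(j)$.

Order the basis of $V$ with $x$ first, so that $\fu$ consists of lowering operators. The coinvariants of an irreducible module form the irreducible module of the Levi subgroup with the same highest weight. Hence $(\bS^{\nu[N]}V)_\fu\cong\bS^\nu U$, and \eqref{eq:SW} gives
\begin{equation}\label{eq:M}
M_{n,K}:=\bigl(I_n^{n+K}\bigr)_\fu\cong\bigoplus_\nu(\bS^\nu U)^{\oplus m^\nu_{n,K}}.
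\end{equation}
We will recognize coinvariants by the following count.

\begin{lem}\label{lem:count}
Let $Y$ be a finite-dimensional polynomial $\GL(V)$-module, and let $G\to Y_\fu$ be a surjection of finite-dimensional polynomial $\GL(U)$-modules. Suppose that, for some $j$,
\[
\dim Y(j)\ge\dim\,(G\otimes\Sym U)(j).
\]
Then $G(i)\to Y_\fu(i)$ is an isomorphism for all $i\le j$.
\end{lem}
\begin{proof}
Since $\fu$ raises the $U$-degree by one, a graded complement of $\fu Y$ generates $Y$ as a module over $\Sym\fu\cong\Sym U$. Therefore
\[
\dim Y(j)\le\sum_{i\le j}\dim Y_\fu(i)\,\dim\Sym^{j-i}U\le\sum_{i\le j}\dim G(i)\,\dim\Sym^{j-i}U.
\]
The hypothesis forces equality throughout. Thus $\dim Y_\fu(i)=\dim G(i)$ for all $i\le j$.
\end{proof}

\subsection{Complete symmetric polynomials}
Let $t_1,\dots,t_q$ be commuting variables. For a nonempty set $S\subset\{1,\dots,q\}$, let $h_i(t_S)$ be the complete symmetric polynomial of degree $i$ in the variables indexed by $S$. We write $h_i$ when $S$ is the whole set, and $e_i$ for the elementary symmetric polynomials in all the variables. Recall that
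\begin{equation}\label{eq:recurrence}
\sum_{i=0}^q(-1)^ie_i\,h_{m-i}=0\qquad\text{for all }m\ge1.
\end{equation}
The next fact is well known (see \cite{CKW}), and its proof is short.

\begin{lem}\label{lem:regular}
For $c\ge1$, the polynomials $h_c,h_{c+1},\dots,h_{c+q-1}$ form a regular sequence. In particular, they satisfy no nonzero homogeneous relation $\sum_ir_ih_{c+i}=0$ of total degree at most $2c$.
\end{lem}
\begin{proof}
Take a common zero over the algebraic closure of $\bF$. By \eqref{eq:recurrence}, all the $h_m$ with $m\ge c$ vanish there. Then $\prod_i(1-t_iz)^{-1}=\sum_mh_mz^m$ is a polynomial in $z$, so every $t_i$ is zero. Thus the $q$ forms are a homogeneous system of parameters, hence a regular sequence. Their Koszul complex is exact, so their syzygies are generated in the degrees $(c+i)+(c+i')$ with $0\le i<i'$. Each of these is at least $2c+1$.
\end{proof}

A \emph{pattern} is a pair $(S,\alpha)$, where $S\subset\{1,\dots,q\}$ is nonempty and $\alpha=(\alpha_i)_{i\notin S}$ is a tuple of nonnegative integers. Its \emph{defect} is $\sum_{i\notin S}(\alpha_i+1)$. We write $t^\alpha=\prod_{i\notin S}t_i^{\alpha_i}$ and $|\alpha|=\sum_{i\notin S}\alpha_i$.

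\begin{prop}\label{prop:patterns}
Let $D\ge2K$. The polynomials
\[
t^\alpha\,h_{D-|\alpha|}(t_S),
\]
where $(S,\alpha)$ runs over the patterns of defect at most $K$, are linearly independent.
\end{prop}
\begin{proof}
For $K=0$ the only polynomial is $h_D$, so assume $K\ge1$. Put
\[
f_{S,\alpha}=\prod_{i\notin S}t_i^{\alpha_i}(1-t_i).
\]
Then $t^\alpha h_{D-|\alpha|}(t_S)$ is the degree $D$ part of $f_{S,\alpha}/\prod_{i=1}^q(1-t_i)$. The degree of $f_{S,\alpha}$ is the defect of the pattern, and its top-degree form is $\pm\prod_{i\notin S}t_i^{\alpha_i+1}$. These monomials are distinct for distinct patterns. None of them is divisible by $t_1\cdots t_q$, because $S\ne\emptyset$.

Suppose that there is a nontrivial linear relation, and let $f$ be the corresponding combination of the $f_{S,\alpha}$. Then $f$ is nonzero of degree at most $K$, and its top-degree form is not divisible by $t_1\cdots t_q$. Writing $f_i$ for its homogeneous parts, the relation reads
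\begin{equation}\label{eq:relation}
\sum_{i=0}^Kf_i\,h_{D-i}=0.
\end{equation}

Set $c=D-K$, so that $c\ge K\ge1$. Consider the $\bF[t_1,\dots,t_q]$-linear map
\[
\psi:\bF[t_1,\dots,t_q][y]\longrightarrow\bF[t_1,\dots,t_q],\qquad y^i\longmapsto h_{c+i}.
\]
By \eqref{eq:recurrence}, it kills the multiples of $\chi=\prod_i(y-t_i)$. By \eqref{eq:relation}, it kills the homogenization $\tilde f=\sum_if_i\,y^{K-i}$. Let $\sum_{i<q}r_iy^i$ be the remainder of $\tilde f$ on division by $\chi$. It is homogeneous of degree $K$, and applying $\psi$ gives
\[
\sum_{i<q}r_i\,h_{c+i}=0.
\]
This relation has total degree $c+K\le2c$, so all the $r_i$ vanish by Lemma~\ref{lem:regular}. Hence $\chi$ divides $\tilde f$. Setting $y=1$, we find that $\prod_i(1-t_i)$ divides $f$. But then $t_1\cdots t_q$ divides the top-degree form of $f$, which is a contradiction.
\end{proof}

\section{Two consecutive indices}
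In this section we compare $I_n$ with $I_{n+1}$. Let $\partial$ be the derivation of the unital algebra $A$ defined by
\[
\partial x=1,\qquad\partial U=0.
\]

\begin{prop}\label{prop:onto}
For every $n\ge1$, we have $\partial(I_{n+1})=I_n$.
\end{prop}
\begin{proof}
Note that $P_{k+1}(1,w_1,\dots,w_k)=(k+1)P_k(w_1,\dots,w_k)$. Together with the Leibniz rule and the inclusion $I_{n+1}\subset I_n$, this gives $\partial(I_{n+1})\subset I_n$.

For the reverse inclusion, we show that every element \eqref{eq:generators} with $k\ge n$ lies in $\partial(I_{n+1})$. We treat all $k\ge n$ at once, by induction on
\[
\ell=|a|+|b|+|w_1|+\cdots+|w_s|.
\]
The element $z=aP_{k+1}(x^{[l+1]},w_1,\dots,w_s)b$ lies in $I_{n+1}$, and
\[
\partial z=(l+1)(k+1)\,aP_k(x^{[l]},w_1,\dots,w_s)b+z',
\]
where $z'$ collects the terms in which $\partial$ acts on $a$, on $b$, or on some $w_i$. Since $w_i\ne x$, the element $\partial w_i$ is a sum of nonempty words. Thus $z'$ is a sum of elements of the form \eqref{eq:generators} with $k+1$ arguments and a smaller value of $\ell$, and $z'=0$ when $\ell=0$. By induction $z'\in\partial(I_{n+1})$, which completes the step.
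\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The derivation $\partial$ commutes with $\GL(U)$. It also commutes with each $D_u$, since $[\partial,D_u]$ is a derivation vanishing on $V$. By Proposition~\ref{prop:onto}, it restricts to a surjection $I_{n+1}^{n+1+K}\to I_n^{n+K}$. It therefore induces a surjection of $\GL(U)$-modules
\[
M_{n+1,K}\longrightarrow M_{n,K}.
\]
The inequality now follows from \eqref{eq:M}.
\end{proof}

\section{The stable multiplicities}
Throughout this section, we fix $n$ and $K$ and set $N=n+K$.

\subsection{Standard elements}
\begin{defn}
A nonempty word is \emph{reduced} if it neither begins nor ends with $x$. An element \eqref{eq:generators} is \emph{standard} if all the $w_i$ are reduced, $a$ does not end with $x$, and $b$ does not begin with $x$. Its \emph{defect} is
\[
|a|+|b|+\sum_{i=1}^s(|w_i|-1),
\]
which equals its degree minus $k$.
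\end{defn}

\begin{prop}\label{prop:span}
The space $I_n^N$ is spanned by the standard elements of degree $N$ and defect at most $K$.
\end{prop}
\begin{proof}
It suffices to show that, modulo $I_{k+1}$, every element \eqref{eq:generators} is a combination of standard elements with $k$ arguments. We use induction on $s$. A non-standard element falls into one of two cases.

\smallskip
\noindent\textbf{Case 1:} Some $w_i$ is not reduced. Say $w_1=xw$, where $w$ is nonempty because $w_1\ne x$. Apply \eqref{eq:R1} with $w_0=w$ and with remaining arguments $x^{[l+1]},w_2,\dots,w_s$. Modulo $I_{k+1}$, we get
\begin{multline*}
(l+1)P_k(x^{[l]},xw,w_2,\dots,w_s)\equiv-wP_k(x^{[l+1]},w_2,\dots,w_s)\\
-\sum_{i=2}^sP_k(x^{[l+1]},w_2,\dots,w_iw,\dots,w_s).
\end{multline*}
Every term on the right has $s-1$ arguments different from $x$. If $w_1$ ends with $x$, we use \eqref{eq:R2} in the same way.

\smallskip
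\noindent\textbf{Case 2:} The word $a$ ends with $x$, or $b$ begins with $x$. Applying \eqref{eq:R3} to the arguments $x^{[l+1]},w_1,\dots,w_s$ gives, modulo $I_{k+1}$,
\[
(l+1)\,x\,P_k(x^{[l]},w_1,\dots,w_s)\equiv-\sum_{i=1}^sw_i\,P_k(x^{[l+1]},w_1,\dots,\widehat{w_i},\dots,w_s).
\]
Again $s$ decreases, and the sum is empty when $s=0$. This deals with $a$, and \eqref{eq:R4} deals with $b$.
\end{proof}

We now organize the standard elements into a $\GL(U)$-module. Let $L$ and $L'$ be the spans of the words, including the empty word, that do not end with $x$ and do not begin with $x$, respectively. Let $E$ be the span of the reduced words of length at least two. Give a word $w$ the defect $|w|$ in $L$ or $L'$, and the defect $|w|-1$ in $E$. Define
\[
G_K:=\text{the part of defect at most $K$ in }L\otimes\Sym E\otimes L'.
\]
With $t$ recording the defect, the $\GL(U)$-characters are
\begin{equation}\label{eq:characters}
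\operatorname{ch}L=\operatorname{ch}L'=1+\frac{tp_1}{1-t(1+p_1)}=\frac{1-t}{1-t-tp_1},\qquad
\operatorname{ch}E=\frac{tp_1^2}{1-t-tp_1}.
\end{equation}
Summing over all defects up to $K$ introduces a factor $1/(1-t)$. Comparing with \eqref{eq:g}, we obtain
\begin{equation}\label{eq:G}
G_K\cong\bigoplus_\nu(\bS^\nu U)^{\oplus g_K^\nu}.
\end{equation}
The $U$-degree of a nonempty word in $L$, $L'$ or $E$ is at most twice its defect, with equality only for the words of length two in $E$. Therefore
\begin{equation}\label{eq:top}
G_K(j)=0\quad\text{for }j>2K,\qquad G_K(2K)\cong\Sym^K(U\otimes U).
\end{equation}

\begin{prop}\label{prop:upper}
There is a surjection of $\GL(U)$-modules $G_K\to M_{n,K}$.
\end{prop}
\begin{proof}
Send a basis element $a\otimes w_1\cdots w_s\otimes b$ of defect $d\le K$ to the class of
\[
aP_{N-d}(x^{[N-d-s]},w_1,\dots,w_s)b,
\]
or to zero if $N-d<s$. This map is $\GL(U)$-equivariant. Call an argument $w_i$ of a standard element \emph{short} if it is a single letter of $U$. The image is spanned by the classes of the standard elements with no short argument.

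By Proposition~\ref{prop:span}, it remains to eliminate short arguments modulo $\fu I_n^N$. For a letter $u$ of $U$, we have
\[
D_u\bigl(aP_k(x^{[l+1]},w_2,\dots,w_s)b\bigr)=(l+1)\,aP_k(x^{[l]},u,w_2,\dots,w_s)b+z',
\]
where $z'$ collects the terms in which one $x$ inside $a$, $b$ or some $w_i$ is replaced by $u$. Such a replacement preserves standardness and the lengths of all the words. Each term of $z'$ thus has one short argument fewer than $aP_k(x^{[l]},u,w_2,\dots,w_s)b$. We conclude by induction on the number of short arguments.
\end{proof}

\subsection{Linear independence}
The reduced words of length one form a basis of $U$. Hence the standard elements of degree $N$ and defect at most $K$ are indexed by basis vectors of $G_K\otimes\Sym U$, where the factor $\Sym U$ records the short arguments. In $U$-degree $j\le n$, every basis vector occurs, because $s\le j\le n\le k$. For such $j$ we get a $\GL(U)$-equivariant map
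\[
\Phi_j:(G_K\otimes\Sym U)(j)\longrightarrow I_n^N(j).
\]

\begin{prop}\label{prop:independent}
The map $\Phi_j$ is injective whenever $n\ge K+j$.
\end{prop}
\begin{proof}
The kernel is a polynomial $\GL(U)$-module of degree $j$, so it suffices to consider the part that is multilinear in $u_1,\dots,u_j$. Set $D=N-j$. The hypothesis says that $D\ge2K$. We identify the multilinear part of $V^{\otimes N}(j)$ with $\bigoplus_{\pi\in S_j}\bF[t_1,\dots,t_{j+1}]_D$ by
\[
x^{\beta_1}u_{\pi(1)}x^{\beta_2}\cdots u_{\pi(j)}x^{\beta_{j+1}}\longmapsto t_1^{\beta_1}\cdots t_{j+1}^{\beta_{j+1}}\quad\text{in the summand }\pi.
\]
We call the $j+1$ places for the powers of $x$ \emph{slots}.

A multilinear standard element expands as
\begin{equation}\label{eq:expansion}
l!\sum_{\sigma\in S_s}\ \sum_{l_0+\cdots+l_s=l}a\,x^{l_0}w_{\sigma(1)}x^{l_1}\cdots w_{\sigma(s)}x^{l_s}\,b.
\end{equation}
Each $\sigma$ determines an ordering $\pi$ of $u_1,\dots,u_j$, and different $\sigma$ give different $\pi$. Fix $\sigma$. By standardness, each of the powers $x^{l_0},\dots,x^{l_s}$ fills a whole slot. Let $S$ be the set of these $s+1$ slots. The other $j-s$ slots lie within $a$, $b$ and the $w_i$, and carry fixed exponents $\alpha$. The inner sum in \eqref{eq:expansion} is therefore
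\[
t^\alpha\,h_{D-|\alpha|}(t_S)\quad\text{in the summand }\pi.
\]
The pattern $(S,\alpha)$ has defect
\[
|\alpha|+j-s=(D-l)+j-s=N-k\le K.
\]

The triple $(\pi,S,\alpha)$ determines $a$, $b$ and the set $\{w_1,\dots,w_s\}$: write down the word with ordering $\pi$ and exponents $\alpha$, and cut it at the slots in $S$. Thus distinct basis vectors are sent to nonzero multiples of sums over disjoint nonempty sets of triples. By Proposition~\ref{prop:patterns}, the elements attached to all the triples of defect at most $K$ are linearly independent. This proves the injectivity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
The inequality $m^\nu_{n,K}\le g^\nu_K$ follows from Proposition~\ref{prop:upper}, together with \eqref{eq:M} and \eqref{eq:G}. Now let $j=|\nu|$ and suppose that $n\ge K+j$. By Proposition~\ref{prop:independent}, the hypothesis of Lemma~\ref{lem:count} holds for $Y=I_n^N$ and $G=G_K$. Hence $G_K(j)\cong M_{n,K}(j)$, and so $m^\nu_{n,K}=g^\nu_K$.\qed

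\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $n\ge3K$. If $|\nu|\le2K$, then $m^\nu_{n,K}=g^\nu_K$ by Theorem~\ref{thm:main}(ii). If $|\nu|>2K$, then $m^\nu_{n,K}\le g^\nu_K=0$ by \eqref{eq:top}.

Now let $n<3K$, and take $\nu=(2K)$. Since $\Sym^K(U\otimes U)$ surjects onto $\Sym^{2K}U$, we have $g_K^\nu\ge1$ by \eqref{eq:top}. On the other hand, $\nu[N]=(n-K,2K)$ is not a partition, so $m^\nu_{n,K}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim}}
In this subsection, $h_i$ denotes the complete symmetric function. We use standard facts from \cite[Chapter~I]{Macdonald}. Expanding the Jacobi--Trudi determinant along its first row gives
\[
s_{\nu[N]}=\sum_{i\ge0}(-1)^ih_{N-|\nu|+i}\,s_{\nu/(1^i)}.
\]
Since $\sum_i(-1)^is_{\nu/(1^i)}=s_\nu[p_1-1]$, this says that $s_{\nu[N]}$ is the degree $N$ part of $\Exp(p_1)\,s_\nu[p_1-1]$. By Corollary~\ref{cor:range} and \eqref{eq:g}, the Frobenius characteristic of $W_{n,N}$ is the degree $N$ part of the coefficient of $t^K$ in
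\[
\frac{1-t}{(1-tp_1)^2}\,\Exp\left(p_1+\frac{t(p_1-1)^2}{1-tp_1}\right).
\]
Part (i) follows from the identities
\[
p_1+\frac{t(p_1-1)^2}{1-tp_1}=t+\frac{(1-t)^2p_1}{1-tp_1},\qquad\Exp(t)=\frac1{1-t}.
\]

To find the dimension, we set $p_1=z$ and $p_r=0$ for $r\ge2$, and take $N!$ times the coefficient of $z^N$. The series in (i) becomes
\[
\frac1{(1-tz)^2}\exp\left(\frac{(1-t)^2z}{1-tz}\right)=\sum_{k\ge0}\frac{(1-t)^{2k}z^k}{k!\,(1-tz)^{k+2}},
\]
and its coefficient of $z^N$ is
\[
\sum_{k=0}^N\frac1{k!}\binom{N+1}{k+1}t^{N-k}(1-t)^{2k}.
\]
Taking the coefficient of $t^{N-n}$ gives the formula in (ii).

Finally, the hook length formula shows that $\dim[\nu[N]]$ is a polynomial in $N$ with leading term $N^{|\nu|}\dim[\nu]/|\nu|!$. By \eqref{eq:top}, the sum $\sum_{|\nu|=2K}g^\nu_K\dim[\nu]$ is the dimension of the multilinear part of $\Sym^K(U\otimes U)$, which is $(2K)!/K!$. The leading term of $\dim W_{n,n+K}$ is therefore $n^{2K}/K!$.\qed

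\section{Cyclic words and examples}
\subsection{Proof of Theorem~\ref{thm:cycles}}
Let $\bar A=A_+/[A_+,A_+]$ be the space of cyclic words. Write $Q_k(w_1,\dots,w_k)$ for the class of $P_k(w_1,\dots,w_k)$. It is $k$ times the sum of the products over the $(k-1)!$ cyclic orders of the arguments. Let $\bar I_k$ be the span of these classes for $w_i\in A_+$. In place of \eqref{eq:R1} and \eqref{eq:R2}, we have
\begin{equation}\label{eq:cyclic}
\frac{k}{k+1}\,Q_{k+1}(w_0,\dots,w_k)=\sum_{i=1}^kQ_k(\dots,w_iw_0,\dots)=\sum_{i=1}^kQ_k(\dots,w_0w_i,\dots).
\end{equation}
In particular, $\bar I_{k+1}\subset\bar I_k$.

Let $F_d$ be the space of functions on $\cZ_N$ given by polynomials of degree at most $d$, so that $R(\cZ_N)_d\cong F_d/F_{d-1}$. We identify the functions on $\cZ_N$ with the multilinear part of $\bar A$ in $N$ letters.

Let $d<N$. Since the matrix entries are $0$ or $1$, the space $F_d$ is spanned by squarefree monomials, that is, by sets of at most $d$ arcs on $N$ vertices. Such a monomial vanishes on $\cZ_N$ unless its arcs form disjoint directed paths. Count the isolated vertices as paths, and read the paths as words $w_1,\dots,w_k$. Then there are $N-k$ arcs, and the function is $Q_k(w_1,\dots,w_k)/k$. It follows that
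\begin{equation}\label{eq:Fd}
F_d\text{ is the multilinear part of }\bar I_{N-d}^{\,N}.
\end{equation}

The theorem is clear for $d=0$, so let $d\ge1$. Let $\bar G_d$ be the part of defect at most $d$ in $\Sym E$. Case~1 of Proposition~\ref{prop:span}, with \eqref{eq:cyclic} in place of \eqref{eq:R1} and \eqref{eq:R2}, shows that $\bar I^{\,N}_{N-d}$ is spanned by the elements
\[
Q_k(x^{[l]},w_1,\dots,w_s),\qquad k\ge N-d,\quad w_i\text{ reduced}.
\]
Eliminating short arguments as in Proposition~\ref{prop:upper}, we get a surjection
\begin{equation}\label{eq:cyclicsurj}
\bar G_d\longrightarrow\bigl(\bar I^{\,N}_{N-d}\bigr)_\fu.
\end{equation}

Now take $j=2d$ and $D=N-j$, so that $D\ge2d$. A cyclic word that is multilinear in $u_1,\dots,u_j$ is given by a cyclic order $\pi$ of these letters and by the exponents of $x$ in $j$ slots. For each cyclic order of $w_1,\dots,w_s$, the element $Q_k(x^{[l]},w_1,\dots,w_s)$ contributes $k\cdot l!\cdot t^\alpha h_{D-|\alpha|}(t_S)$ to one summand $\pi$. Here $S$ consists of the $s\ge1$ slots between consecutive arguments, and the defect of $(S,\alpha)$ is $|\alpha|+j-s=N-k\le d$. As before, $(\pi,S,\alpha)$ determines the set $\{w_1,\dots,w_s\}$. By Proposition~\ref{prop:patterns}, the space $(\bar G_d\otimes\Sym U)(j)$ embeds in $\bar I^{\,N}_{N-d}(j)$.

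Since $\bar G_d$ vanishes in $U$-degrees above $2d$, Lemma~\ref{lem:count} shows that \eqref{eq:cyclicsurj} is an isomorphism. The same holds with $d-1$ in place of $d$. By \eqref{eq:Fd}, the multiplicity of $[\nu[N]]$ in $F_d/F_{d-1}$ is therefore the multiplicity of $\bS^\nu U$ in the part of defect exactly $d$ of $\Sym E$. The theorem now follows from \eqref{eq:characters}.\qed

\begin{rem}\label{rem:top}
Cut every multilinear cyclic word at its letter $x_N$ and delete that letter. This sends $Q_k(ax_Nb,w_2,\dots,w_k)$ to $k\,bP_{k-1}(w_2,\dots,w_k)a$. By \eqref{eq:Fd}, it identifies $F_d$ with $W_{N-d-1,N-1}$ for $d\le N-2$. Consequently, for $N\ge2$, the top degree of $R(\cZ_N)$ is
\[
N-\min\{n:\ c(n)\ge N\}.
\]
By \eqref{eq:KR}, it lies between $N-\lceil\sqrt{2N}\,\rceil$ and $N-\lceil\sqrt N\,\rceil$.
\end{rem}

\subsection{Examples}
We end with the first cases of the formulas, and with examples showing that restrictions on $n$ are needed.

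\begin{example}
The coefficients of $t$ and $t^2$ in \eqref{eq:g} are
\[
1+2p_1+p_1^2\qquad\text{and}\qquad1+4p_1+5p_1^2+3p_1^3+s_2[p_1^2].
\]
These are the two cases treated in \cite{BD}. For $n\ge3$, we get
\[
W_{n,n+1}\cong[n+1]\oplus[n,1]^{\oplus2}\oplus[n-1,2]\oplus[n-1,1^2],
\]
of dimension $n(n+1)$. For $n\ge6$, we get
\begin{align*}
W_{n,n+2}\cong{}&[n+2]\oplus[n+1,1]^{\oplus4}\oplus[n,2]^{\oplus5}\oplus[n,1^2]^{\oplus5}\\
&\oplus[n-1,3]^{\oplus3}\oplus[n-1,2,1]^{\oplus6}\oplus[n-1,1^3]^{\oplus3}\\
&\oplus[n-2,4]\oplus[n-2,3,1]\oplus[n-2,2^2]^{\oplus2}\oplus[n-2,2,1^2]\oplus[n-2,1^4].
\end{align*}
At $n=6$ the dimensions add up to $1128$. This agrees with the value $2016-1008+120$ given by Theorem~\ref{thm:dim}(ii).
\end{example}

\begin{example}
Take $\nu=(1)$ and $K\ge1$. The coefficient of $p_1$ in \eqref{eq:g} is $2t/(1-t)^2$, so $g^{(1)}_K=2K$. The multiplicity of $[N-1,1]$ in all of $V_N$ is $N-1=n+K-1$, which is less than $2K$ for $n\le K$. Thus the condition $n\ge K+|\nu|$ in Theorem~\ref{thm:main}(ii) is sharp for $\nu=(1)$, as it is for $\nu=(2K)$.

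The dimension formula also fails for small $n$. At $n=2$ and $N=4$, the sum in Theorem~\ref{thm:dim}(ii) is $120-120+28=28$, whereas $\dim V_4=24$.
\end{example}

\end{document}
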